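\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\val}{val}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\theoremstyle{definition}
\newtheorem{noth}{}[section]
\newtheorem{expl}[noth]{Example}
\theoremstyle{plain}
\newtheorem{thm}[noth]{Theorem}
\newtheorem{prop}[noth]{Proposition}
\newtheorem{lemma}[noth]{Lemma}

\begin{document}

\begin{center}
{\bf\Large On Line Arrangements and the Ext-Quivers of\\[2pt]
Symmetric Group Blocks of Weight Two}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the theorem of Danz and Erdmann on the Ext-quivers of
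weight-$2$ blocks of symmetric groups with hook cores. The partitions of a
weight-$2$ block in odd characteristic $p$ are viewed as crossings of $2p+1$
lines in the plane, and the quiver is read off from the chambers. The argument
needs no induction over blocks and works for every core. We deduce that two
blocks of weight $2$ are Morita equivalent precisely when they are Scopes
equivalent up to conjugation, as proved by Danz and Erdmann for hook cores and
conjectured by Sambale in general.

\smallskip\noindent
{\bf MR Subject Classification:} primary 20C20, 20C30; secondary 16D90, 52C30
\end{abstract}

\section{Introduction}\label{sec intro}

Let $F$ be an algebraically closed field of odd characteristic $p$. This paper is
concerned with the blocks of the group algebras $F\fS_n$ that have $p$-weight $2$.
Such a block is determined by its $p$-core. Scopes \cite{Scopes1991} divided these
blocks into finitely many classes, each consisting of Morita equivalent blocks,
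and tensoring with the sign representation identifies every block with its
conjugate. Sambale \cite{Sambale2018} conjectured that, in weight $2$, there are no
further coincidences between Morita equivalence classes.

\smallskip

Richards \cite{Richards1996} expressed the decomposition numbers of these blocks
in terms of the dominance ordering and a statistic $\partial$ on partitions, and
Chuang--Tan \cite{ChuangTan2001} expressed the Ext-quiver in terms of
decomposition numbers and $\partial$. To obtain an actual graph, one still has to
find out how the partitions with neighbouring $\partial$-values interlace.
Principal blocks had been studied by Martin \cite{Martin1989,Martin1990}. Danz and
Erdmann \cite{DE} determined the graph for all blocks whose cores are hook
partitions, and confirmed Sambale's Conjecture among these blocks. Their proof
starts from the principal block of $F\fS_{2p}$ and proceeds by induction along
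$(2:1)$-pairs. It combines the theorem of Chuang--Tan with an analysis, in six
cases, of the Loewy structures of the exceptional Specht modules.

\smallskip

We shall solve the interlacing problem directly. A partition of weight $2$ arises
from its core by two bead moves on the abacus, and we regard their starting
positions as the coordinates of a point in the plane. These points are crossings of
$2p+1$ lines, and $\partial$ counts, up to a constant, the lines below a crossing.
The criteria of Richards and Chuang--Tan then say that two chambers have a
side in common, with a small adjustment for $\partial=0$.

\smallskip

To state the result, let $q_1<\cdots<q_p$ be the positions of the last beads on
the $p$ runners of an abacus display of the core of $B$. Call a pair $(i,j)$ with
$1\leq i\leq j\leq p$ \textit{long} if $q_j-q_i>p$, and \textit{short} otherwise.
The set $L=L(B)$ of long pairs is the \textit{shape} of $B$; it carries the same
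information as Richards' pyramid. Two pairs are called \textit{adjacent} if
\begin{itemize}
\item[(A1)] they are both long or both short, and differ by $\pm(1,0)$ or $\pm(0,1)$, or
\item[(A2)] one is a short pair $(i,j)$, and the other is $(i-1,j+1)$ and is long.
\end{itemize}
Let $\Delta:=\{(i,j):1\leq i<j\leq p\}$. The graph $Q(L)$ has vertex set
$\Delta\cup\{u_1,\ldots,u_{p-1}\}$. Two elements of $\Delta$ are joined if they are
adjacent, and $u_i$ is joined to every element of $\Delta$ that is adjacent to
$(i,i)$ or to $(i+1,i+1)$. The second half of the following theorem is the main
result of \cite{DE}; the graphs $Q_{k,l}(p)$ are described in Appendix~\ref{sec quiv}.

\begin{thm}\label{thm main1}
Every block $B$ of $F\fS_n$ of weight $2$ has Ext-quiver $Q(L(B))$. In particular,
if $p\geq5$ and $B$ has core $(k,1^l)$, then its Ext-quiver is
\begin{enumerate}
\item[{\rm (a)}] $Q_{0,0}(p)$ for the empty core,
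\item[{\rm (b)}] $Q_{k,l}(p)$ for $1\leq k+l\leq p-1$,
\item[{\rm (c)}] $Q_{k-1,l-1}(p)$ for $p+1\leq k+l\leq 2p-1$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm details} will also supply the partition at each vertex, its
$\partial$-value and colour, and the lexicographic ordering. Thus we recover the
refined statement \cite[Theorem~4.1]{DE} as well.

The shape can be reconstructed, up to a reflection, from the quiver and the
diagonal of the Cartan matrix. This gives our second result, whose second half is
\cite[Theorem~1.2]{DE}. (For hook cores and $p\geq5$, the argument in \cite{DE} uses
the quiver alone.)

\begin{thm}\label{thm main2}
Two blocks of symmetric groups over $F$ of weight $2$ are Morita equivalent if and
only if one of them lies in the Scopes class of the other or of its conjugate.
In particular, the blocks with hook cores fall into $p(p-1)/2+1$ Morita equivalence
classes. These are represented by the empty core and by the $p$-cores $(k,1^l)$
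with $k>l$ and either $1\leq k+l\leq p-1$ or $p+2\leq k+l\leq 2p-1$.
\end{thm}

Sambale works with integral coefficients. Since an integral Morita equivalence
induces one over $F$, his conjecture for weight $2$ and odd $p$ follows.

\smallskip

Several related descriptions should be mentioned. Rhombus tilings were connected
with weight-$2$ blocks by Peach \cite{Peach} and Chuang--Turner \cite{ChuangTurner},
and our arrangement may be viewed as dual to such a tiling. The simple modules of an
arbitrary weight-$2$ block are parametrized in \cite[Proposition~98]{ChuangTurner},
by way of Scopes pairs, and an Ext-quiver is drawn there. Unpublished notes of
Fayers, which we know through \cite{ALS,Bernal}, recast Richards' results and
label the simple modules by means of the pyramid. Chuang--Miyachi--Tan \cite{CMT}
use bead moves to describe the generic part of the quivers of quantized Schur
algebras in characteristic $0$, in any weight. We therefore claim no priority for
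the labelling by pairs or for the general appearance of $Q(L)$. Our contributions are
the proof, which covers the whole quiver at once, and the extension of
Theorem~\ref{thm main2} to all cores. The level curves used in Lemma~\ref{lemma levels}
are a standard tool of discrete geometry; see \cite{Edelsbrunner}.

\smallskip

Section~\ref{sec pre} fixes notation and states the results that we quote. Beyond
textbook facts, Theorem~\ref{thm main1} depends only on Theorems~\ref{thm R}
and~\ref{thm CT}, and no result of \cite{DE} is used. In Section~\ref{sec weight 2}
we study the line arrangement, and in Section~\ref{sec proofs} we deduce the two
theorems. The appendix relates our notation to the drawings in \cite{DE}.

\section{Notation and Preliminaries}\label{sec pre}

Throughout, $p$ is odd. Our reference for symmetric groups and the abacus is \cite{JK}.

\begin{noth}{\bf Modules and quivers.}\,\label{noth modules}
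We write $S^\lambda$ for Specht modules and $D^\mu$, with $\mu$ $p$-regular, for
simple modules. The lexicographic and dominance orderings are denoted by $\leq$ and
$\unlhd$. The simple modules are self-dual, so the Ext-quiver of a block can be
regarded as an undirected graph, with $\dim\Ext^1(D^\lambda,D^\mu)$ edges between
$\lambda$ and $\mu$. This graph is connected. We write $\val(\mu)$ for the valency of
$\mu$, and $c(\mu):=\sum_\lambda[S^\lambda:D^\mu]^2$ for the diagonal Cartan number.
A Morita equivalence induces an isomorphism of quivers that preserves $c$.
For a statement $P$, we let $\chi(P)$ be $1$ if $P$ holds, and $0$ otherwise.
\end{noth}

\begin{noth}{\bf Abacus displays and shapes.}\,\label{noth abacus}
(a)\, A partition $\lambda$ has beads at the positions
$\beta(\lambda):=\{\lambda_r-r:r\geq1\}$ and gaps at all other integers. The runners
are the residue classes modulo $p$. A hook of length $h$ corresponds to a gap $z$
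and a bead $z+h$, and its leg length is the number of beads strictly between the two.
Moving the bead into the gap removes the associated rim hook.

\smallskip

(b)\, Let $B$ be a block of weight $2$ with core $\kappa$, and let $q_1<\cdots<q_p$
be the largest elements of $\beta(\kappa)$ on the $p$ runners. Note that
$q_j-q_i\neq p$ for all $i,j$. Set
$$N(z):=|\{r: 1\leq r\leq p,\ q_r>z\}|\,.$$
For an integer $z$, this is the number of beads of $\kappa$ among $z+1,\ldots,z+p$.

\smallskip

(c)\, Two blocks of weight $2$ lie in the same Scopes class if and only if they have
the same shape \cite[Section~3]{Richards1996}, and they are then Morita equivalent
\cite{Scopes1991}. The conjugate of $\kappa$ has its last beads at the positions
$-1-p-q_i$. So the conjugate block, which is isomorphic to $B$, has shape $L(B)^*$,
where $(i,j)^*:=(p+1-j,p+1-i)$.
\end{noth}

\begin{noth}{\bf Colours, $\partial$-values and series.}\,\label{noth partial}
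Let $\lambda$ be a partition of $B$. Remove two rim $p$-hooks in succession. The
absolute difference of their leg lengths depends only on $\lambda$, and is denoted by
$\partial(\lambda)$; see \cite[Lemma~4.1]{Richards1996}. Suppose that
$\partial(\lambda)=0$. Then $\lambda$ is \textit{black} if it has two $p$-hooks and
the larger of their leg lengths is even, or if it has a $2p$-hook with leg length
congruent to $0$ or $3$ modulo $4$. Otherwise it is \textit{white}.

We sort the partitions of $B$ into \textit{series}. There are two series of level $0$,
formed by the black and the white partitions, respectively. For $1\leq d\leq p$ there is
one series of level $d$, formed by the partitions with $\partial$-value $d$. The series
of level $p$ is empty, but it will be convenient to keep it.
\end{noth}

\begin{thm}[{\cite[Theorem~4.4]{Richards1996}, \cite[Remarks~2.1]{ChuangTan2001}}]\label{thm R}
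A partition $\mu$ of $B$ is $p$-regular if and only if it is not the lexicographically
smallest member of its series. In this case, let $\mu_-$ be the next smaller member.
For every partition $\lambda$ of $B$, one has $[S^\lambda:D^\mu]=1$ if
$$\lambda\in\{\mu,\mu_-\}\,,\quad\text{or}\quad
\mu_-\lhd\lambda\lhd\mu\ \text{ and }\ |\partial(\lambda)-\partial(\mu)|=1\,,$$
and $[S^\lambda:D^\mu]=0$ otherwise.
\end{thm}

\begin{thm}[{\cite[Theorem~6.1]{ChuangTan2001}, \cite[Theorem~I]{Scopes1995}}]\label{thm CT}
Let $\lambda\leq\mu$ be $p$-regular partitions of $B$. Then $\Ext^1(D^\lambda,D^\mu)$ is
one-dimensional if $|\partial(\lambda)-\partial(\mu)|=1$ and $[S^\lambda:D^\mu]\neq0$,
and is zero otherwise.
\end{thm}

\section{Blocks of Weight Two and Line Arrangements}\label{sec weight 2}

In this section we fix a block $B$ of weight $2$, and keep the notation of
\ref{noth abacus}(b). Points of $\RR^2$ are written as $\pt{x,y}$.

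\begin{noth}{\bf The arrangement.}\,\label{noth arr}
Consider the $2p+1$ lines
$$x=q_r\,,\qquad y=q_r\qquad(1\leq r\leq p)\,,\qquad\text{and}\qquad y=x+p\,.$$
No three of them are concurrent. We say that these lines lie \textit{below}
$\pt{x,y}$ if $x<q_r$, $y>q_r$ and $y>x+p$, respectively; thus `up' means north-west.
A \textit{crossing} is a point on two lines, and a \textit{chamber} is a connected
component of the complement of the lines.

A partition of $B$ arises from $\kappa$ by two bead moves $x\mapsto x+p$ and
$y\mapsto y+p$ with $x<y$, made in a suitable order. One either moves the last beads of
two runners, or the last two beads of one runner, or one bead twice. Accordingly,
$\pt{x,y}$ is one of
$$\pt{q_i,q_j}\ \ (i<j)\,,\qquad \pt{q_j-p,q_j}\,,\qquad \pt{q_i,q_i+p}\,.$$
Hence \textit{the partitions of $B$ correspond bijectively to the crossings with $x<y$},
and we identify the two. Lastly, we set $t(x,y):=y+\varepsilon x$, where $\varepsilon>0$
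is so small that $t$ orders the crossings first by $y$ and then by $x$.
\end{noth}

\begin{expl}\label{expl arr}
For $p=5$ and $\kappa=(2,1)$ we have $(q_1,\ldots,q_5)=(-7,-5,-3,-1,1)$ and
$L=\{(1,4),(1,5),(2,5)\}$. The dots below are the $20$ partitions of $B$, and $ij$ marks
the chamber $C(i,j)$ to be defined in \ref{noth chambers}.
\begin{center}
\begin{tikzpicture}[scale=1.15]
\foreach \a in {1,...,5}{
 \draw (\a,0.6) node[below]{\scriptsize $q_{\a}$} -- (\a,7.8);
 \draw (-1.9,\a) -- (5.4,\a) node[right]{\scriptsize $q_{\a}$};
 \fill (\a,\a+2.5) circle (1.4pt);
 \fill (\a-2.5,\a) circle (1.4pt);}
\draw (-1.9,0.6) -- (5.3,7.8) node[right]{\scriptsize $y=x+p$};
\foreach \a/\b in {1/2,1/3,1/4,1/5,2/3,2/4,2/5,3/4,3/5,4/5}
 {\fill (\a,\b) circle (1.4pt);}
\foreach \a/\b in {1/1,2/2,3/3,4/4,5/5,1/2,2/3,3/4,4/5,1/3,2/4,3/5}
 {\node at (\a-0.17,\b+0.12) {\tiny \a\b};}
\foreach \a/\b in {1/4,1/5,2/5}
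 {\node at (\a+0.17,\b-0.12) {\tiny \a\b};}
\end{tikzpicture}
\end{center}
\end{expl}

\begin{lemma}\label{lemma dict}
Let $\lambda=\pt{x,y}$ and $\mu=\pt{x',y'}$ be partitions of $B$.
\begin{enumerate}
\item[{\rm (a)}] Exactly $p+\partial(\lambda)$ lines lie below $\lambda$. Fewer than $p$
lines lie below any crossing that is not a partition.
\item[{\rm (b)}] One has $\lambda<\mu$ if and only if $t(\lambda)<t(\mu)$.
\item[{\rm (c)}] If $x\leq x'$ and $y\leq y'$, then $\lambda\unlhd\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)\, If $\lambda=\pt{q_i,q_i+p}$, then the two moves have leg lengths $N(x)\geq N(y)$,
and $N(x)+(p-N(y))$ lines lie below $\lambda$. At any other crossing we have $y=q_j$ for
some $j$, and the number of lines below it is
$$N(x)+(p-1-N(y))+\chi(y>x+p)=p+\bigl(N(x)-\chi(y\leq x+p)\bigr)-N(y)\,.$$
If $x\geq y$, this is less than $p$. If $x<y$, it is at least $p$, because $N(x)>N(y)$.
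Making the move at $y$ first, we then get the leg lengths $N(y)$ and
$N(x)-\chi(y\leq x+p)$, as required.

\smallskip

(b)\, We have $\lambda<\mu$ if and only if the Laurent polynomial
$$\sum_{z\in\beta(\mu)}X^z-\sum_{z\in\beta(\lambda)}X^z=(X^p-1)(X^{y'}+X^{x'}-X^y-X^x)$$
has a positive leading coefficient. This means that $y<y'$, or $y=y'$ and $x<x'$.

\smallskip

(c)\, Fix $m\geq1$, and set $a:=\mu_m-m$ and $f(z):=\max\{z-a,0\}$. A move at $z$
increases the sum of $f$ over all beads by $f(z+p)-f(z)$, which is weakly increasing in
$z$. Hence
\[
\sum_{r\leq m}(\lambda_r-r-a)\leq\sum_{z\in\beta(\lambda)}f(z)
\leq\sum_{z\in\beta(\mu)}f(z)=\sum_{r\leq m}(\mu_r-r-a)\,.\qedhere
\]
\end{proof}

We say that a chamber has \textit{level} $d$ if exactly $p+d+1$ lines lie below it.
The next lemma is the heart of the argument.

\begin{lemma}\label{lemma levels}
Let $0\leq d\leq p$.
\begin{enumerate}
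\item[{\rm (a)}] The map $C\mapsto t(C)$ is a bijection from the chambers of level $d$ to
the open intervals into which the numbers $t(\lambda)$ with $\partial(\lambda)=d$ cut $\RR$.
\item[{\rm (b)}] Chambers $C$ and $C'$ of levels $d-1$ and $d$ have a common side if and
only if $t(C)$ meets $t(C')$.
\item[{\rm (c)}] On the partitions of $B$ with $\partial$-value $d-1$ or $d$, the
dominance and lexicographic orderings agree.
\end{enumerate}
\end{lemma}

\begin{proof}
Use $t$ and $s:=y-x$ as coordinates. Each line is then the graph of an affine function
$g$ of $t$, and it lies below a point precisely when $s>g(t)$. Sorting these functions
pointwise, we obtain continuous piecewise linear functions $g_{-p}\leq\cdots\leq g_p$. Put
$g_{p+1}:=\infty$. The chambers of level $d$ are the components of the strip
$g_d(t)<s<g_{d+1}(t)$. The strip closes up exactly at the crossings with $p+d$ lines below
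them, that is, at the partitions with $\partial$-value $d$, by Lemma~\ref{lemma dict}(a).
This proves (a).

The chambers $C$ and $C'$ border the graph of $g_d$ from opposite sides, over the intervals
$t(C)$ and $t(C')$, respectively. This gives (b).

All partitions in (c) lie on the graph of $g_d$. As $t$ increases, neither $x$ nor $y$
decreases along any of our lines, and so the same is true along this graph. Now apply
Lemma~\ref{lemma dict}(b),(c).
\end{proof}

\begin{noth}{\bf The chambers.}\,\label{noth chambers}
Set $q_0:=-\infty$ and $q_{p+1}:=\infty$. We admit as further long pairs all $(i,j)$ with
$0\leq i<j\leq p+1$ such that $i=0$ or $j=p+1$, and extend (A1) and (A2) to them. The
vertical and horizontal lines cut the plane into rectangles, possibly unbounded. A
rectangle meets the half-plane $y>x+p$ if and only if its north-west corner lies there,
and it meets $y<x+p$ if and only if its south-east corner does. We name each chamber after
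this corner $\pt{q_i,q_j}$. Counting lines, we find that the chambers of non-negative level
are the following.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
$(i,j)$&$C(i,j)$&level\\\hline\hline
long&$q_i<x<q_{i+1}\,,\quad q_{j-1}<y<q_j\,,\quad y>x+p$&$j-i-1$\\\hline
short&$q_{i-1}<x<q_i\,,\quad q_j<y<q_{j+1}\,,\quad y<x+p$&$j-i$\\\hline
\end{tabular}
\end{center}

Two chambers have a common side if and only if exactly one line separates them. So either
they lie in neighbouring rectangles and on the same side of $y=x+p$, which is (A1), or they
are the two parts of one rectangle, which is (A2). Writing $J(v):=t(C(v))$, we conclude from
Lemma~\ref{lemma levels}(b) that
\begin{equation}\label{eqn adj}
v,w\text{ are adjacent}\iff\text{their levels differ by $1$ and }J(v)\cap J(w)\neq\emptyset\,.
\end{equation}

The interval $J(i,j)$ is bounded if and only if $1\leq i\leq j\leq p$. In this case the table
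shows that $x$ and $y$, hence also $t$, attain their maxima on the closure of $C(i,j)$ at
\begin{equation}\label{eqn mu}
\mu(i,j):=\begin{cases}
\pt{\min\{q_{i+1},q_j-p\},\,q_j}&\text{if $(i,j)$ is long,}\\
\pt{q_i,\,\min\{q_{j+1},q_i+p\}}&\text{if $(i,j)$ is short.}
\end{cases}
\end{equation}
\end{noth}

The values of $t$ on a series cut $\RR$ into open intervals, which we call the
\textit{bricks} of that series. By Lemma~\ref{lemma levels}(a), the bricks of level $d\geq1$
are the intervals $J(v)$ with $v$ of level $d$. At level $0$ we have to separate the two
colours. For $0\leq i\leq p$, let $J(u_i)$ be the smallest interval containing those of
$J(i,i)$, $J(i,i+1)$, $J(i+1,i+1)$ that are defined and have level $0$.

\begin{lemma}\label{lemma zero}
\begin{enumerate}
\item[{\rm (a)}] The bricks of level $0$ are the $J(u_i)$ and, for long $(i,i+1)$, the
$J(i,i+1)$, where $0\leq i\leq p$. The former are black precisely for even $i$, the latter
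precisely for odd $i$.
\item[{\rm (b)}] A brick $J(v)$ of level $1$ meets $J(u_i)$ if and only if $v$ is adjacent to
a pair $(r,r)$ with $r\in\{i,i+1\}$ and $1\leq r\leq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)\, We traverse the chambers of level $0$ in the direction of increasing $t$. The chamber
$C(i,i)$ begins at $\pt{\max\{q_{i-1},q_i-p\},q_i}$ and ends at $\mu(i,i)$.

If $(i,i+1)$ is short, then $C(i,i)$ and $C(i+1,i+1)$ touch at $\pt{q_i,q_{i+1}}$. This
partition has two $p$-hooks, with leg lengths $N(q_i)-1=p-i-1$ and $N(q_{i+1})+1=p-i$.

If $(i,i+1)$ is long, then $C(i,i+1)$ lies in between. It begins at $\pt{q_i,q_i+p}$ and ends
at $\pt{q_{i+1}-p,q_{i+1}}$; for $i=0$ and $i=p$ it is the first and the last chamber,
respectively, and only one of these points is present. Each of these two partitions
$\pt{x,y}$ has a $2p$-hook with leg length $N(x)+N(y)$. This equals $2(p-i)$ for the first
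and $2(p-i)-1$ for the second.

In either case, the partitions just listed are black if and only if $p-i$ is even, that is,
$i$ is odd. So the colour changes across every $C(i,i)$, and stays the same across every long
$C(i,i+1)$. This gives (a).

\smallskip

(b)\, Up to finitely many points, $J(u_i)$ is the union of the intervals used to define it, so
we can apply (\ref{eqn adj}). A long pair $(i,i+1)$ contributes nothing new: it is adjacent only
to $(i-1,i+1)$, if $i>0$, and to $(i,i+2)$, if $i<p$. By (A2), these are adjacent to $(i,i)$ and
$(i+1,i+1)$, respectively.
\end{proof}

\section{Proofs of Theorem~\ref{thm main1} and Theorem~\ref{thm main2}}\label{sec proofs}

We begin with a labelled version of Theorem~\ref{thm main1}. Arrange the vertices of $Q(L)$ in
rows: $(i,j)\in\Delta$ lies in row $j-i-1$ if it is long and in row $j-i$ if it is short, and
every $u_i$ lies in row $0$. The \textit{position} of $u_i$ is $(i+1,i+1)$, and every element of
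$\Delta$ is its own position. If $v$ has position $(i,j)$, we set $\mu_v:=\mu(i,j)$, as in
(\ref{eqn mu}).

\begin{thm}\label{thm details}
Let $B$ be a block of weight $2$ and shape $L$. Then $v\mapsto\mu_v$ is an isomorphism from
$Q(L)$ to the Ext-quiver of $B$, and $v$ lies in row $\partial(\mu_v)$. The black vertices in
row $0$ are the $u_i$ with $i$ even and the long $(i,i+1)$ with $i$ odd. Moreover, for vertices
$v\neq w$, the following hold.
\begin{enumerate}
\item[{\rm (a)}] If the position of $v$ is at least that of $w$ in both coordinates, then
$\mu_v>\mu_w$.
\item[{\rm (b)}] If $v$ has short position $(i,j)$ and $w=(i-1,j+1)$ is long, then $\mu_v>\mu_w$
if and only if $(i,j+1)$ is short.
\end{enumerate}
These rules compare any two vertices that lie in the same row or are joined by an edge.
\end{thm}

\begin{proof}
By Theorem~\ref{thm R} and Lemma~\ref{lemma dict}(b), the $p$-regular partitions $\mu$ correspond
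bijectively to the bounded bricks, via $J_\mu:=(t(\mu_-),t(\mu))$. By \ref{noth chambers} and
Lemma~\ref{lemma zero}(a), the bounded bricks are the $J(v)$ with $v$ a vertex of $Q(L)$, their
levels and colours are as stated, and $J(v)=J_{\mu_v}$.

Let $\lambda<\mu$ be $p$-regular with $|\partial(\lambda)-\partial(\mu)|=1$. Then
Theorem~\ref{thm R} and Lemma~\ref{lemma levels}(c) give
$$[S^\lambda:D^\mu]\neq0\iff\mu_-<\lambda<\mu\iff J_\lambda\cap J_\mu\neq\emptyset\,.$$
Thus, by Theorem~\ref{thm CT}, two vertices of the Ext-quiver are joined, by a single edge,
exactly when their bricks meet and have consecutive levels. By (\ref{eqn adj}) and
Lemma~\ref{lemma zero}(b), these are the edges of $Q(L)$.

For (a), write (\ref{eqn mu}) in terms of medians as
$$\mu(i,j)=\pt{\med\{q_i,q_{i+1},q_j-p\},\ \med\{q_j,q_{j+1},q_i+p\}}\,.$$
Both coordinates are weakly increasing in $i$ and $j$, so Lemma~\ref{lemma dict}(b) applies. In
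(b), if $(i,j+1)$ is short, then $\mu_v=\pt{q_i,q_{j+1}}>\pt{q_{j+1}-p,q_{j+1}}=\mu_w$. If it is
long, then $\mu_v=\pt{q_i,q_i+p}<\pt{q_i,q_{j+1}}=\mu_w$.

Finally, the differences $j-i$ of two positions in one row differ by at most $1$, so (a) compares
them. It also compares the ends of every edge that is not of the form in (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main1}]
By \ref{noth hook quivers}, we have $Q_{k,l}(p)=Q(L_{k,l})$, where $L_{0,0}:=\emptyset$ and
\begin{equation}\label{eqn L}
L_{k,l}:=\{(i,p):1\leq i\leq k\}\cup\{(1,j):p-l\leq j\leq p\}
\qquad(1\leq k\leq p-1,\ 0\leq l\leq p-2)\,.
\end{equation}
So it remains to compute the shape belonging to a hook core. For the empty core, the $q_i$ are
$-p,\ldots,-1$, and no pair is long.

Let $k\geq1$. The hook lengths of $(k,1^l)$ show that it is a $p$-core if and only if $k\leq p$,
$l\leq p-1$ and $k+l\neq p$. Then $a:=k-1-p$ and $b:=-l-1$ are distinct elements of
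$I:=\{-p,\ldots,-1\}$. The abacus of $(k,1^l)$ arises from that of the empty partition by moving
the bead $b$ to $a+p$. Hence
$$q_1=b-p\,,\qquad\{q_2,\ldots,q_{p-1}\}=I\setminus\{a,b\}\,,\qquad q_p=a+p\,.$$
The long pairs are therefore $(1,p)$ and, for $1<r<p$, the pairs $(r,p)$ with $q_r<a$ and $(1,r)$
with $q_r>b$. Now $I$ has $k-1$ elements less than $a$ and $l$ elements greater than $b$. If
$k+l<p$, then $a<b$, all of these occur among the $q_r$, and the shape is $L_{k,l}$. If $k+l>p$,
then $b<a$, each count drops by one, and the shape is $L_{k-1,l-1}$.
\end{proof}

We now turn to Morita equivalences. We identify $v$ with $\mu_v$, and consider the Morita
invariant $\delta(v):=c(v)-\val(v)$.

\begin{lemma}\label{lemma delta}
For $v$ in row $d$, one has $\delta(v)=\chi(d=0)-\chi(d=1)+e(v)$, where
$$e(v)=\begin{cases}
\chi(i=1)+\chi(j=p)&\text{if $v=(i,j)$ is long,}\\
\chi(i=1\text{ or }j=p)\cdot(1+\chi(d=1))&\text{if $v=(i,j)$ is short,}\\
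\chi(i=1)+\chi(i=p-1)&\text{if $v=u_i$.}
\end{cases}$$
\end{lemma}

\begin{proof}
Let $m$ be the number of series of level $d\pm1$, so that $2-m=\chi(d=0)-\chi(d=1)$. By
Theorem~\ref{thm R} and Lemma~\ref{lemma levels}(c), exactly $c(v)-2$ members $\lambda$ of these
series satisfy $t(\lambda)\in J(v)$. Hence $J(v)$ meets $c(v)-2+m$ of their bricks, and $\val(v)$
of these are bounded. We must show that $e(v)$ of them are unbounded.

The unbounded bricks are the $J(0,j)$, the $J(i,p+1)$, $J(u_0)$ and $J(u_p)$. We use
(\ref{eqn adj}) and Lemma~\ref{lemma zero}(b). For long $v=(i,j)$ we get $J(0,j)$ if $i=1$, and
$J(i,p+1)$ if $j=p$. For short $v=(i,j)$ we get $J(i-1,j+1)$ if $i=1$ or $j=p$, and in addition
$J(u_0)$ if $v=(1,2)$, and $J(u_p)$ if $v=(p-1,p)$. For $v=u_i$ we get $J(0,2)$ if $i=1$, and
$J(p-1,p+1)$ if $i=p-1$.
\end{proof}

\begin{prop}\label{prop shape}
Let $p\geq5$, and let $L$ and $M$ be shapes of blocks of weight $2$. If there is a graph
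isomorphism $\varphi:Q(L)\to Q(M)$ preserving $\delta$, then $M=L$ or $M=L^*$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma delta}, the vertices with $\delta=2$ are $u_1$, $u_{p-1}$ and those of
$(1,2)$, $(p-1,p)$, $(1,p)$ that are long. All of them lie in row $0$, except for $(1,p)$, which
lies in the odd row $p-2$. Edges join consecutive rows. So $(1,p)$ is long if and only if some
vertex with $\delta=2$ has odd distance from all other such vertices, and then this vertex is
$(1,p)$. If $(1,p)$ is short, the shape is empty. We may thus suppose that $(1,p)$ lies in
$L\cap M$ and is fixed by $\varphi$.

The neighbours of $(1,p)$ with $\delta=1$ are those of $(1,p-1)$ and $(2,p)$ that are long. The
reflection $(i,j)\mapsto(i,j)^*$, $u_i\mapsto u_{p-i}$ is an isomorphism $Q(M)\to Q(M^*)$ that
preserves $\delta$ and swaps these two pairs. Replacing $M$ by $M^*$ if necessary, we may
therefore suppose that $L$ and $M$ contain the same pairs with $j-i\geq p-2$, and that $\varphi$
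fixes them.

We show, by downward induction on $j-i$, that every $(i,j)\in L$ lies in $M$, and is fixed by
$\varphi$ if $j-i\geq2$. Let $(i,j)\in L$ with $j-i\leq p-3$. Every other $(i',j')\in\Delta$ with
$i'\leq i$ and $j'\geq j$ lies in $L$, so it lies in $M$ and is fixed, by induction. Up to
reflection there are three cases. In each, the description of neighbours is valid in both graphs.

\smallskip

\underline{Case $1<i<j<p$:} A short pair is adjacent to at most one long pair. So the common
neighbours of $(i-1,j)$ and $(i,j+1)$ are the fixed vertex $(i-1,j+1)$, the vertex $u_i$ if
$j=i+1$, and $(i,j)$ if it is long. Counting them gives $(i,j)\in M$, and $\varphi$ must fix
$(i,j)$ if $j-i\geq2$.

\smallskip

\underline{Case $i=1$, $j\geq3$:} Apart from the fixed vertex $(1,j+2)$, the neighbours of
$(1,j+1)$ are $(1,j)$ if long, $(2,j+1)$ if long, and $(2,j)$ if short. They lie in row $j-2$,
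and $e$ takes the values $1$, $0$, $0$ on them. As $\varphi$ preserves $\delta$, the pair $(1,j)$
lies in $M$ and is fixed.

\smallskip

\underline{Case $(i,j)=(1,2)$:} The neighbours of $(1,3)$ with $\delta=2$ are $u_1$ and, if it is
long, $(1,2)$. Counting them gives $(1,2)\in M$.

\smallskip

Hence $L\subseteq M$, and the same argument for $\varphi^{-1}$ gives $M\subseteq L$.
\end{proof}

\begin{noth}{\bf The case $p=3$.}\,\label{noth p=3}
Proposition~\ref{prop shape} remains true for $p=3$. Up to reflection, the shapes are then
$\emptyset$, $\{(1,3)\}$, $\{(1,3),(2,3)\}$ and $\Delta$, and their graphs have $6$, $6$, $5$ and
$4$ edges. The first two are both isomorphic to the complete bipartite graph $K_{2,3}$, so here
the quiver alone does not suffice. However, in both graphs the vertices with $\delta=2$ are $u_1$
and $u_2$, and these have valency $2$ in the first and valency $3$ in the second.
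\end{noth}

\begin{proof}[Proof of Theorem~\ref{thm main2}]
By \ref{noth modules}, Theorem~\ref{thm details}, Proposition~\ref{prop shape} and \ref{noth p=3},
Morita equivalent blocks have the same shape up to reflection. Together with \ref{noth abacus}(c),
this proves the first assertion.

We have seen that hook cores have the shapes $\emptyset$ and (\ref{eqn L}). Since
$L_{k,l}^*=L_{l+1,k-1}$, the non-empty ones are represented, up to reflection and without
repetition, by the $p(p-1)/2$ shapes $L_{k,l}$ with $0\leq l<k\leq p-1$. Such a shape belongs to
the core $(k,1^l)$ if $k+l\leq p-1$, and to the core $(k+1,1^{l+1})$ if $k+l\geq p$. These are the
cores listed in the theorem.
\end{proof}

\appendix

\section{The Quivers}\label{sec quiv}

Let $p\geq5$. In \cite[Appendix~C]{DE} the graphs $Q_{k,l}(p)$ are defined by drawings. Row $0$
is at the top, each row decreases from left to right, and each edge carries an arrow pointing to
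its smaller end. We record these drawings in words, naming the vertices as in
Section~\ref{sec intro}.

\begin{noth}{\bf The graphs $Q_{k,l}(p)$.}\,\label{noth hook quivers}
(a)\, Row $0$ of $Q_{0,0}(p)$ is $u_{p-1},\ldots,u_1$, coloured alternately black and white. For
$1\leq d\leq p-1$, row $d$ is $(p-d,p),\ldots,(1,1+d)$. The arrows are
$$(i+1,j)\to(i,j)\to(i,j-1)\quad(j-i\geq2)\,,$$
together with $u_i\to(i,i+1)$, $u_i\to(i-1,i)$ and $(i+1,i+2)\to u_i$, whenever these vertices
exist.

\smallskip

(b)\, For $1\leq k\leq p-1$ and $0\leq l\leq p-2$, one obtains $Q_{k,l}(p)$ from $Q_{0,0}(p)$ as
follows. Take the path
$$(k,p)\to\cdots\to(2,p)\to(1,p)\to(1,p-1)\to\cdots\to(1,p-l)$$
along the rim, and delete all edges between it and the rest of the graph. Lift the path by one
row, keeping each row ordered by position. Then join each vertex $(i,j)$ of the path to
$(i+1,j-1)$ if $j-i\geq3$, to $u_i$ and $u_{i+1}$ if $j-i=2$, and to no further vertex if
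$j-i=1$. The new arrows point towards the path, with one exception: for $i<k$, the arrow goes
from $(i,p)$ to the vertex with position $(i+1,p-1)$. If $(p-1,p)$ is lifted to row $0$, it is
white; if $(1,2)$ is, it is black.

The three left rim segments drawn in \cite{DE} are the cases $k\leq p-3$, $k=p-2$ and $k=p-1$, in
which the path starts below row $1$, in row $1$ and in row $0$. Likewise, the three right rim
segments are the cases $l\leq p-4$, $l=p-3$ and $l=p-2$.

\smallskip

(c)\, The graph in (a) is $Q(\emptyset)$. The vertex set of the path in (b) is $L_{k,l}$.
Declaring these pairs long lifts them by one row, removes their edges to the other vertices, by
(A1), and creates the new edges, by (A2). Thus $Q_{k,l}(p)=Q(L_{k,l})$, and the rows, colours and
arrows are those of Theorem~\ref{thm details}.
\end{noth}

\begin{expl}
The block of Example~\ref{expl arr} has the following quiver $Q_{2,1}(5)$. The long pairs are
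boxed.
\begin{center}
\begin{tikzpicture}[xscale=1.1,yscale=1.2,>=stealth,
  every node/.style={font=\small,inner sep=2pt}]
\foreach \n/\x in {4/0,3/2,2/4,1/6}{\node (u\n) at (\x,0) {$u_{\n}$};}
\foreach \n/\x in {45/0,34/2,23/4,12/6}{\node (v\n) at (\x,-1) {$\n$};}
\foreach \n/\x in {35/1,24/3,13/5}{\node (v\n) at (\x,-2) {$\n$};}
\node[draw] (v25) at (2,-2) {$25$};
\node[draw] (v14) at (4,-2) {$14$};
\node[draw] (v15) at (3,-3) {$15$};
\foreach \a/\b in {u4/v45,u4/v34,v45/u3,u3/v34,u3/v23,v34/u2,u2/v23,u2/v12,v23/u1,u1/v12}
 {\draw[->] (\a) -- (\b);}
\foreach \a/\b in {v45/v35,v35/v34,v34/v24,v24/v23,v23/v13,v13/v12}
 {\draw[->] (\a) -- (\b);}
\foreach \a/\b in {v34/v25,v23/v14,v25/v15,v15/v14,v15/v24}
 {\draw[->] (\a) -- (\b);}
\end{tikzpicture}
\end{center}
\end{expl}

\begin{thebibliography}{99}

\bibitem{ALS} S.~Ariki, S.~Lyle, L.~Speyer, Schurian-finiteness of blocks of type $A$ Hecke
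algebras, arXiv:2112.11148.

\bibitem{Bernal} A.~Bernal, Unitriangular basic sets for blocks of the symmetric and alternating
groups of small weights, arXiv:2106.07215.

\bibitem{CMT} J.~Chuang, H.~Miyachi, K.~M.~Tan, Parallelotope tilings and $q$-decomposition
numbers, arXiv:1607.02803.

\bibitem{ChuangTan2001} J.~Chuang, K.~M.~Tan, On certain blocks of Schur algebras,
\textit{Bull. London Math. Soc.} \textbf{33} (2001), 157--167.

\bibitem{ChuangTurner} J.~Chuang, W.~Turner, Cubist algebras, \textit{Adv. Math.} \textbf{217}
(2008). Numbering as in arXiv:0710.5457.

\bibitem{DE} S.~Danz, K.~Erdmann, On Ext-quivers of blocks of weight two for symmetric groups,
\textit{J. Pure Appl. Algebra} \textbf{226} (2022), no.~2. Numbering as in arXiv:2008.10999.

\bibitem{Edelsbrunner} H.~Edelsbrunner, \textit{Algorithms in Combinatorial Geometry}, Springer,
1987.

\bibitem{JK} G.~James, A.~Kerber, \textit{The Representation Theory of the Symmetric Group},
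Addison-Wesley, 1981.

\bibitem{Martin1989} S.~Martin, On the ordinary quiver of the principal block of certain symmetric
groups, \textit{Quart. J. Math. Oxford} \textbf{40} (1989).

\bibitem{Martin1990} S.~Martin, Ordinary quivers for symmetric groups II,
\textit{Quart. J. Math. Oxford} \textbf{41} (1990).

\bibitem{Peach} M.~Peach, \textit{Rhombal algebras and derived equivalences}, PhD thesis,
University of Bristol, 2004.

\bibitem{Richards1996} M.~J.~Richards, Some decomposition numbers for Hecke algebras of general
linear groups, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{119} (1996), 383--402.

\bibitem{Sambale2018} B.~Sambale, Morita equivalent blocks of symmetric groups, \textit{SIGMA}
\textbf{14} (2018); arXiv:1809.07467.

\bibitem{Scopes1991} J.~Scopes, Cartan matrices and Morita equivalence for blocks of the symmetric
groups, \textit{J. Algebra} \textbf{142} (1991), 441--455.

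\bibitem{Scopes1995} J.~Scopes, Symmetric group blocks of defect two,
\textit{Quart. J. Math. Oxford} \textbf{46} (1995), 201--234.

\end{thebibliography}

\end{document}
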